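\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\cbar}{\hat{\mathbb C}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\U}{\mathcal U}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\HD}{HD}
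\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\BD}{BD}

\begin{document}

\title[Smoothness and a gap for random Julia sets]{Smoothness and a gap for the dimension of non-hyperbolic random Julia sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how the almost sure dimension of the Julia set of independent random rational maps depends on the law of the maps. No hyperbolicity is assumed. If all stationary measures have negative Lyapunov exponent, the dimension is H\"older continuous in the law, and it is $C^k$ along $C^k$ families of laws. In particular, adding smooth noise to $z^2+a$ makes the dimension a $C^\infty$ function of $a$ on the whole plane. For noise with a smooth density on the space of all rational maps of degree $d$, the only other possibility is that the Julia set is the sphere. We prove that the passage between the two regimes is always discontinuous: the dimension stays bounded away from two up to the transition and then jumps to two.
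\end{abstract}

\maketitle

\section{Introduction}

Let $\Rat_d$ be the space of rational maps of degree $d\ge2$ and let $\mu$ be a probability measure on a compact set $\K\subset\Rat_d$. We call $\mu$ a \emph{law}. Choose a sequence $\omega=(f_1,f_2,\dots)$ of independent maps with law $\mu$ and put
$$F_n=f_n\circ\dots\circ f_1,\qquad n\ge1 .$$
The Julia set $\J_\omega$ consists of the points near which $(F_n)_n$ is not normal. This model goes back to Forn\ae ss and Sibony \cite{FS91}. Our subject is the Hausdorff, packing and box dimension of a typical $\J_\omega$, seen as a function of $\mu$.

For a single hyperbolic map the dimension is the zero of a pressure function (Bowen \cite{Bow79}) and is real analytic in the map (Ruelle \cite{Rue82}). Bowen's formula was carried over to expanding random systems in \cite{Kif96,BO99,Rug08,MSU11}, and Rugh \cite{Rug08} proved real analyticity for uniformly hyperbolic random Julia sets. Mayer, Skorulski and Urba\'nski \cite{MSU13}, whose paper is our starting point, considered individual uniformly hyperbolic sequences instead of typical ones. They showed that the dimensions are then H\"older continuous in the sequence, but that in a quadratic family they are nowhere differentiable and generically distinct.

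All these regularity theorems assume expansion, and for a single map this assumption cannot be dropped. The dimension of the Julia set of $z^2+c$ is discontinuous at $c=1/4$ \cite{DSZ97} and equals two for generic $c$ in the boundary of the Mandelbrot set \cite{Shi98}. We show that noise removes these irregularities and creates exactly one new one.

A probability measure $\nu$ on $\cbar$ is \emph{stationary} if $\nu=\int f_*\nu\,d\mu(f)$. Its Lyapunov exponent is
$$\chi(\nu)=\iint\log|f'(z)|\,d\mu(f)\,d\nu(z)\in[-\infty,\infty),$$
where the derivative is spherical. Following Barrientos and Malicet \cite{BM24}, we call $\mu$ \emph{mostly contracting} if $\chi(\nu)<0$ for every stationary $\nu$. The support of such a law may contain any given map.

We call $\mu$ \emph{noisy} if it has a bounded density with respect to the Fubini--Study volume of $\Rat_d\subset\C\mathrm P^{2d+1}$, and this density is bounded away from zero on some non-empty open set. Every law with a continuous density is noisy. Let $\cN(\K,B)$ be the set of noisy laws on $\K$ with density at most $B$, equipped with the total variation distance. Finally, a family $(\mu_y)$ of laws on $\K$, with $y$ in an open subset of a Euclidean space, is \emph{of class $C^k$} if $y\mapsto\int\varphi\,d\mu_y$ is $C^k$ for every continuous function $\varphi$.

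\begin{thm}\label{thm gap}
For every noisy law $\mu$ there is a number $h(\mu)\in(0,2]$ such that $\HD(\J_\omega)=\PD(\J_\omega)=\BD(\J_\omega)=h(\mu)$ almost surely. Moreover:
\begin{enumerate}
\item If $\mu$ is mostly contracting, then $h(\mu)<2$. Otherwise $\J_\omega=\cbar$ almost surely. Both cases occur in every degree.
\item On every compact subset of $\cN(\K,B)$ the function $h$ omits an interval $(2-s,2)$ with $s>0$.
\item Let $(\mu_y)$ be a $C^\infty$ family in $\cN(\K,B)$, and let $\Sigma$ be the boundary of the open set of parameters $y$ for which $\mu_y$ is mostly contracting. Then $y\mapsto h(\mu_y)$ is $C^\infty$ outside $\Sigma$ and discontinuous at every point of $\Sigma$.
\end{enumerate}
\end{thm}

One might expect the dimension to tend to two when the exponent increases to zero. Part (2) says that it does not. In Example \ref{example} the density and the exponent are affine functions of the parameter, and the dimension jumps when the exponent reaches zero.

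The smoothness in part (3) is a case of the following result, which needs no density and applies also to finitely supported laws. Let $\cM(\K)$ be the space of all laws on $\K$, with the Wasserstein distance $W_1$ associated with the uniform distance between maps. This distance induces the weak topology.

\begin{thm}\label{thm regularity}
On the open set of mostly contracting laws $\mu\in\cM(\K)$, the three dimensions of $\J_\omega$ almost surely equal a number $h(\mu)\in(0,2)$, and
\begin{enumerate}
\item $h$ is locally H\"older continuous for $W_1$;
\item $y\mapsto h(\mu_y)$ is of class $C^k$ for every $C^k$ family of such laws, $1\le k\le\infty$.
\end{enumerate}
\end{thm}

Polynomials with additive noise are always mostly contracting, so for them there is no transition.

\begin{cor}\label{cor quadratic}
Let $\xi_n$ be independent complex random variables with a common compactly supported $C^\infty$ density. Then the almost sure dimension of the Julia set of the maps $f_n(z)=z^2+a+r\xi_n$ is a $C^\infty$ function of $(a,r)$ on all of $\C\times(0,\infty)$. If the $\xi_n$ are uniformly distributed in the unit disk, it is a $C^1$ function there.
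\end{cor}

Rugh's theorem applies to this family where it is uniformly hyperbolic, for instance when $|\xi_n|\le1$ and $|a|+r<1/4$. Outside that range, connectedness and harmonic measure were studied by Br\"uck, B\"uger and Reitz \cite{BBR99} and by Lech and Zdunik \cite{LZ20,LZ23}. Sumi \cite{Sum11,Sum13,Sum16} showed that generic random polynomial systems have negative exponents and Julia sets of zero area; his mean stable laws are mostly contracting. Sumi and Watanabe \cite{SW21} proved that a generic random rational system is either mean stable or has the whole sphere as the Julia set of its semigroup. That dichotomy is different from ours: all the laws of Example \ref{example}, on both sides of the jump, are of their second kind. For a class of non-hyperbolic random exponential maps, Urba\'nski and Zdunik \cite{UZ18} established Bowen's formula for the radial Julia set.

Since no expansion is assumed, we first have to construct the pressure and prove a formula of Bowen's type (Theorem \ref{thm bowen}). The difficulty is that new critical orbits start at every step, and there need not be any attracting region that absorbs them. We show that they cluster, by following the length of a minimal spanning tree of the postcritical set. This makes Birkhoff's cone method \cite{Bir57,Liv95} applicable at a positive proportion of times, and a random version of Przytycki's tree pressure \cite{Prz99} then converges exponentially fast. Theorem \ref{thm regularity} follows by interpolation. It is analogous to the theorems of Le Page \cite{LP89} and Peres \cite{Per91} on random matrix products. The gap comes from a supermartingale for the motion of two points, which compares the derivative along an arbitrary orbit with the derivative along a typical one. The use of powers of the distance in two-point motions is familiar from stochastic flows \cite{BS88}.

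\begin{rem}
We do not decide whether $C^\infty$ can be replaced by real analytic in Theorem \ref{thm regularity}, and our proof gives no useful numerical value for the gap.
\end{rem}

\section{Random dynamics}\label{sec random}

Distances, disks and derivatives refer to the geodesic metric of the unit sphere, and $m$ is the normalized area. Fix $A\ge2$ such that $|f'|\le A$ for all $f\in\K$. We write $\PP$ and $\E$ for probability and expectation with respect to $\mu^{\mathbb N}$, $\sigma$ for the shift, and $\cB_n$ for the $\sigma$-algebra generated by $f_1,\dots,f_n$. Put
$$f_{j,n}=f_n\circ\dots\circ f_{j+1},\qquad \J_n=\J_{\sigma^n\omega}.$$
The sets $\J_n$ are compact and non-empty, $f_{j,n}^{-1}(\J_n)=\J_j$, and $\J_n$ is independent of $\cB_n$. The letters $c,C$ denote positive constants which may change from line to line. By ergodic decomposition, it suffices to test the mostly contracting property on ergodic stationary measures.

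\begin{lem}\label{lem trap}
Let $S\ne\cbar$ be a closed set such that $f(S)\subset S$ for all $f\in\supp\mu$ and $g(S)\subset\operatorname{int}S$ for some $g\in\supp\mu$. Then $\chi(\nu)<0$ for every stationary measure $\nu$ carried by $S$.
\end{lem}

\begin{proof}
Equip $U=\operatorname{int}S$ with the hyperbolic metric of its components. Its density with respect to the spherical metric is bounded below. Every $f\in\supp\mu$ maps $U$ into $U$ and hence does not expand this metric. The maps in a neighborhood $O$ of $g$ send $U$ into a fixed compact subset of $U$, so they contract it by a uniform factor $\kappa<1$. The orbit of any $z\in S$ almost surely enters $U$, and the law of large numbers gives $\limsup\frac1n\log|F_n'(z)|\le\mu(O)\log\kappa<0$. Now apply the ergodic theorem.
\end{proof}

\begin{prop}\label{prop poly}
Let $\mu$ be a law on polynomials whose support contains $g+\zeta$ for some $g$ and all small $\zeta\in\C$. Then $\mu$ is mostly contracting.
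\end{prop}

\begin{proof}
The Dirac mass at infinity has exponent $-\infty$. All orbits in a fixed neighborhood of infinity tend to infinity, so by Poincar\'e recurrence any other ergodic stationary measure has compact support $S\subset\C$. This support is invariant. Hence $g(S)+\zeta\subset S$ for small $\zeta$, and Lemma \ref{lem trap} applies.
\end{proof}

The next lemma is a form of the local contraction property of \cite{BM24}.

\begin{lem}\label{lem contraction}
A law $\mu_0$ is mostly contracting if and only if there are $N_0\ge1$, numbers $\alpha_0,\delta_0,b\in(0,1)$ and a neighborhood $\U$ of $\mu_0$ in $\cM(\K)$ such that
\begin{equation}\label{eq contraction}
\E\max_{\overline D(z,\delta_0)}|F_{N_0}'|^{\alpha_0}\le e^{-2b}\qquad\text{for all }z\in\cbar,\ \mu\in\U .
\end{equation}
In particular, the property is open and implies $\limsup\frac1n\E\log|F_n'(z)|<0$ for all $z$.
\end{lem}

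\begin{proof}
By Jensen's inequality, \eqref{eq contraction} gives $\sup_z\E\log|F_{N_0}'(z)|<0$. This proves sufficiency and the last sentence.

Conversely, let $\mu_0$ be mostly contracting. Suppose that for every $n$ there is $z_n$ with $\E\log|F_n'(z_n)|\ge0$. The averages of the distributions of $F_k(z_n)$, $0\le k<n$, accumulate at a stationary measure. Its exponent is non-negative, because $z\mapsto\E\log|f_1'(z)|$ is upper semicontinuous. This is impossible, so $\E\log|F_{N_0}'(z)|<0$ for some $N_0$ and all $z$. Monotone convergence and compactness give $\delta_0$ such that $G(z)=\log\max_{\overline D(z,\delta_0)}|F_{N_0}'|$ satisfies $\sup_z\E\,G(z)<0$. The function $G$ is finite and continuous on $\K^{N_0}\times\cbar$. Thus the inequality persists uniformly near $\mu_0$, and \eqref{eq contraction} follows by expanding $e^{\alpha_0G}$ for small $\alpha_0$.
\end{proof}

\begin{rem}\label{rem grouping}
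Replacing $\mu$ by the law of $F_{N_0}$ does not change the Julia set. This operation is Lipschitz for $W_1$. We shall see that it preserves $C^k$ families (Section \ref{sec regularity}) and multiplies the pressure by $N_0$ (Lemma \ref{lem finite}(4)). So, until the end of Section \ref{sec regularity}, we fix a ball $\U$ of laws on which \eqref{eq contraction} holds with $N_0=1$. All constants are uniform in $\mu\in\U$.
\end{rem}

Put $\ell(f,z)=\max_{\overline D(z,\delta_0)}|f'|$ and $\Pi_n(z)=\prod_{k=1}^n\ell(f_k,F_{k-1}(z))$. Then $e^{2bn}\Pi_n(z)^{\alpha_0}$ is a supermartingale. Moreover $|F_n'|\le\Pi_n(z)$ on $D(z,\ep)$ as long as $F_k(D(z,\ep))\subset\overline D(F_k(z),\delta_0)$ for $k<n$. This is the case for $\ep=\delta_0A^{-n}$, so Markov's inequality gives
\begin{equation}\label{eq disk}
\PP\big(|F_n'|\le e^{-bn}\text{ on }D(z,\delta_0A^{-n})\big)\ge1-e^{-bn}.
\end{equation}

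\begin{lem}\label{lem avoid}
We have $\PP(\dist(z,\J_0)<\ep)\le(\ep/\delta_0)^{\alpha_0}$ for all $z$ and $\ep$. Consequently $\HD(\J_0)\le2-\alpha_0$ almost surely.
\end{lem}

\begin{proof}
If $\ep\,\Pi_n(z)\le\delta_0$ for all $n\ge0$, induction gives $|F_n'|\le\Pi_n(z)\le\delta_0/\ep$ on $D(z,\ep)$, and this disk misses $\J_0$. The maximal inequality for supermartingales gives the first claim. Hence the expected number of disks of radius $\ep$ needed to cover $\J_0$ is $O(\ep^{\alpha_0-2})$, and Fatou's lemma gives the second.
\end{proof}

\section{Clustering of critical orbits}

We follow the critical orbits together with some auxiliary ones. Let $V_0=\{0,1,\infty\}$ and
$$V_n^-=f_n(V_{n-1})\cup\{\text{critical values of }f_n\}\cup\{0,1,\infty\},\qquad V_n=V_n^-\cup\{q_n\},$$
where $q_n$ is a measurably chosen point at maximal distance from $V_n^-$. The set $V_n$ is $\cB_n$-measurable and has at most $3+(2d+2)n$ points. Put
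$$X_n(\ep)=\{w:\dist(w,V_n)\ge\ep\},\qquad X_n^*=X_n(e^{-bn/8}).$$
For $n\ge1$ we have
\begin{equation}\label{eq area}
m(\cbar\setminus X_n(\ep))\le Cn\ep^2,\qquad \int\log\frac{10}{\dist(w,V_n)}\,dm(w)\le C\log(2n).
\end{equation}
Every inverse branch $\psi$ of $f_{j,n}$ is univalent on $D(w,\dist(w,V_n))$ and omits $0,1,\infty$ there. By Montel's theorem it maps a concentric disk, smaller by an absolute factor, into the hemisphere centered at $\psi(w)$. Koebe's theorem therefore gives an absolute constant $K$ with
\begin{equation}\label{eq koebe}
\big|\nabla\log|\psi'|\,(w)\big|\le K/\dist(w,V_n).
\end{equation}

\subsection{Spanning trees}
Fix $\alpha\in(0,\alpha_0]$ so small that $A^\alpha\le e^{b/2}$. The \emph{spread} of a finite set $V$ is
$$\cS(V)=\min_T\sum_{\{z,z'\}\in T}\dist(z,z')^\alpha,$$
where $T$ runs over the edge sets of trees with vertex set $V$.

\begin{lem}\label{lem spread}
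\begin{enumerate}
\item $V$ can be covered by at most $1+2\cS(V)\ep^{-\alpha}$ disks of radius $\ep$.
\item There is $\vartheta<1$ such that $\E\big(\cS(V_{n+1})\mid\cB_n\big)\le\vartheta\,\cS(V_n)+C$ for all $n$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A walk around a minimal tree visits all vertices and uses each edge twice. Since $\dist^\alpha$ is a metric, an $\ep$-separated subset of $V$ with $k$ points satisfies $(k-1)\ep^\alpha\le2\cS(V)$.

(2) Remove the edges longer than $\delta_0$ from a minimal tree of $V_n$. The resulting components are more than $\delta_0$ apart, since otherwise a removed edge could be exchanged for a shorter one. So there are at most $C\delta_0^{-2}$ long edges. The image of the tree under $f_{n+1}$ is a connected graph on $f_{n+1}(V_n)$. The long edges, and the at most $2d+2$ edges needed to attach the new points, contribute a bounded amount to the spread. The length of a short edge $\{z,z'\}$ is multiplied by at most $\ell(f_{n+1},z)$, and $\E\,\ell(f_{n+1},z)^\alpha\le e^{-2b\alpha/\alpha_0}=:\vartheta$ for fixed $z$.
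\end{proof}

\begin{prop}\label{prop times}
There are $c,\delta,R>0$ and, for all large $n$, an event $\cE_n$ with $\PP(\cE_n)\ge1-e^{-cn}$ on which the following holds. There are times $1\le p_1<\dots<p_l\le n$, with $l\ge cn$, such that $\cS(V_{p_i})\le R$ for all $i$ and
\begin{align}
f_{p_i,p_{i+1}}^{-1}\big(X_{p_{i+1}}(\delta)\big)&\subset X_{p_i}(\delta)\qquad\text{for }i<l,\label{eq back1}\\
f_{p_l,n}^{-1}(X_n^*)\cup f_{p_l,n+1}^{-1}(X_{n+1}^*)&\subset X_{p_l}(\delta).\label{eq back2}
\end{align}
\end{prop}

\begin{proof}
Let $\eta=\frac14\min(1,b/\log A)$. We shall choose first $R$ and then an integer $N$ large. Put $\delta=\delta_0A^{-N}/2$. Call $i\ge0$ \emph{good} if
\begin{itemize}
\item[(a)] $\cS(V_{iN})\le R$, and
\item[(b)] $|f_{iN,(i+1)N}'|\le e^{-bN}$ on the $\delta$-neighborhood of $V_{iN}$.
\end{itemize}
Among the indices $i<k$, let $B_k$ be the number for which (a) fails, and $B_k'$ the number for which only (b) fails.

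Put $s_i=1+\cS(V_{iN})$. Lemma \ref{lem spread}(2) gives $\E(s_{i+1}\mid\cB_{iN})\le\vartheta^Ns_i+C_1$, with $C_1$ independent of $N$. The right side is always at most $(1+C_1)s_i$. If (a) fails, it is at most $\zeta s_i$, where $\zeta=\vartheta^N+C_1/R$. So $s_k(1+C_1)^{-k}\zeta^{-B_k}$ is a supermartingale, and for large $R$ and $N$,
$$\PP(B_k\ge\eta k/2)\le s_0\big((1+C_1)\zeta^{\eta/2}\big)^k\le s_02^{-k}.$$
Condition now on $\cB_{iN}$ and suppose that (a) holds. By Lemma \ref{lem spread}(1) and \eqref{eq disk}, the probability that (b) fails is at most $\zeta'=(1+2R\delta^{-\alpha})e^{-bN}$. By the choice of $\alpha$, this tends to zero as $N\to\infty$. Hence, for large $N$,
$$\PP(B_k'\ge\eta k/2)\le2^k(\zeta')^{\eta k/2}\le2^{-k}.$$
Fix such $R$ and $N$. Let $k=\lfloor n/N\rfloor$ and $\cE_n=\{B_k+B_k'\le\eta k\}$.

On this event put $u_k=bNk/4$ and define, for $i=k-1,\dots,0$,
$$u_i=\begin{cases}\max(0,u_{i+1}-bN)&\text{if $i$ is good},\\ u_{i+1}+N\log A&\text{otherwise.}\end{cases}$$
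In both cases $f_{iN,(i+1)N}$ maps the $\delta e^{-u_i}$-neighborhood of $V_{iN}$ into the $\delta e^{-u_{i+1}}$-neighborhood of $V_{(i+1)N}$. Thus the sets $X_{iN}(\delta e^{-u_i})$ are backward invariant. For large $n$ we have $A^{-N}e^{-b(n+1)/8}\ge\delta e^{-u_k}$, so the last of them contains the preimages of $X_n^*$ and of $X_{n+1}^*$.

Let $G$ be the number of good indices $i<k$ with $u_i>0$. Then
$$0\le u_0\le bNk/4+\eta kN\log A-GbN,$$
whence $G\le k/2$. So at least $k/4$ indices $i<k$ are good and have $u_i=0$. The corresponding positive times $iN$ have the required properties.
\end{proof}

\subsection{Hyperbolic metrics}
Let $\rho_p$ and $\rho_p^-$ be the densities, with respect to the spherical metric, of the hyperbolic metrics of $\cbar\setminus V_p$ and $\cbar\setminus V_p^-$. Let $\dist_p$ be the distance defined by $\rho_p$. By the Schwarz lemma,
\begin{equation}\label{eq density}
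c\le\rho_p\le C/\dist(\cdot,V_p),
\end{equation}
and likewise for $\rho_p^-$. The map $f_p$ is a covering from a subdomain of $\cbar\setminus V_{p-1}$ onto $\cbar\setminus V_p^-$. Therefore, if $w=f_p(z)\notin V_p$,
\begin{equation}\label{eq expansion}
|f_p'(z)|\,\frac{\rho_p(w)}{\rho_{p-1}(z)}\ge\frac{\rho_p(w)}{\rho_p^-(w)}\ge1 .
\end{equation}

\begin{lem}\label{lem geometry}
Given $R$ and $\delta$, there are $L,\delta_1>0$ and $\lambda>1$ with the following property. If $p\ge1$ and $\cS(V_p)\le R$, then $\dist_p(w,w')\le L$ for all $w,w'\in X_p(\delta)$. A shortest hyperbolic geodesic from $w$ to $w'$ lies in $X_p(\delta_1)$, and $\rho_p\ge\lambda\rho_p^-$ on $X_p(\delta_1)$.
\end{lem}

\begin{proof}
Let $V$ be $V_p$ or $V_p^-$ and let $\delta'\in(0,1)$. Since $\alpha<1$, Lemma \ref{lem spread}(1) gives $\ep=\ep(R,\delta')$ such that the $\ep$-neighborhood of $V$ is covered by closed disks which meet $V$ and whose radii sum to less than $\delta'/2$. Merging disks that intersect, we may take them disjoint without increasing this sum. Two points at distance at least $\delta'$ from $V$ lie outside these disks. Join them by an arc of a great circle, with detours along the boundaries of the disks. This path has bounded length and stays at distance at least $\ep$ from $V$. By \eqref{eq density}, the hyperbolic distance of the two points in $\cbar\setminus V$ is bounded in terms of $R$ and $\delta'$. This gives $L$.

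For $v\in V_p$, two of the points $0,1,\infty$ are at distance at least $\pi/4$ from $v$. The sphere punctured at these two points and at $v$ contains $\cbar\setminus V_p$, and it is the image of $\C\setminus\{0,1\}$ under a uniformly bi-Lipschitz M\"obius map. By completeness, a path of $\rho_p$-length at most $L$ starting in $X_p(\delta)$ stays a definite distance away from $v$. This gives $\delta_1\le\delta$.

By Lemma \ref{lem spread}(1) and a comparison of areas, $\dist(q_p,V_p^-)$ is bounded below in terms of $R$. By the first paragraph, every point of $X_p(\delta_1)$ is then at bounded hyperbolic distance from $q_p$ in $\cbar\setminus V_p^-$. Lift to the unit disk $\mathbb D$ with $0$ over $q_p$. The ratio $\rho_p/\rho_p^-$ is at least the ratio of the hyperbolic densities of $\mathbb D\setminus\{0\}$ and $\mathbb D$, which is bounded away from $1$ at bounded distance from $0$.
\end{proof}

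\section{Transfer operators, pressure and dimensions}

For $t\in[0,2]$ and $w\notin V_n$ let
$$\cL_{j,n}\varphi(w)=\sum_{f_{j,n}(z)=w}|f_{j,n}'(z)|^{-t}\varphi(z),\qquad \phi_n(t,\omega)=\int\log\cL_{0,n}\one\,dm .$$
Thus $\phi_0=0$, and $\phi_n$ depends only on $t$ and $f_1,\dots,f_n$. All estimates below are uniform in $t$.

\subsection{Transfer operators}
The first lemma holds for arbitrary sequences in $\K$.

\begin{lem}\label{lem finite}
Let $n\ge1$.
\begin{enumerate}
\item $\|\partial_t^j\log\cL_{0,n}\one\|_{L^2(m)}\le C_jn^{j+1}$ for $j\ge0$, and $\partial_t^j\phi_n$ is continuous in $(t,\omega)$.
\item If the first $n$ maps of $\omega$ and $\omega'$ are respectively at uniform distance at most $\Delta$, then $|\phi_n(t,\omega)-\phi_n(t,\omega')|\le C^n\Delta^{1/4}$.
\item $|\log\cL_{0,n}\one(w)-\phi_n|\le C\sqrt n\,\log\big(10/\dist(w,V_n)\big)$.
\item $|\phi_{n+1}-\phi_n|\le C\sqrt n\,\log(2n)$.
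\end{enumerate}
\end{lem}

\begin{proof}
(1) By the change of variables formula,
\begin{equation}\label{eq sard}
m\big(F_n(\{|F_n'|<\ep\})\big)\le\ep^2 .
\end{equation}
Hence $H(w)=\max_{F_n(z)=w}\big|\log|F_n'(z)|\big|$ satisfies $m(H>y)\le e^{-2y}$ for $y\ge n\log A$. We have $|\log\cL_{0,n}\one|\le n\log d+2H$. For $j\ge1$ the $j$-th derivative in $t$ is a cumulant of a variable bounded by $H$, so it is at most $C_jH^j$ in modulus. This gives the bounds. Continuity follows from convergence at regular values $w$ and uniform integrability.

(2) Let $F,G$ be the two compositions, $M=A^n$ and $\ep=(M\Delta)^{1/4}$. The uniform distance between $F$ and $G$ is at most $\ep^4$. By (1) we may assume that $\ep$ is small. Let $w$ be a point such that $|F'|\ge M\ep$ on $F^{-1}(w)$, and let $F(z)=w$. Rotate $z$ and $w$ to the origin. The functions $\tilde F(\zeta)=F(\zeta/10M)$ and $\tilde G(\zeta)=G(\zeta/10M)$ are bounded by $1$ on $\mathbb D$, they differ by $O(\ep^4)$, and $|\tilde F'(0)|\ge\ep/10$. By the Cauchy estimates and Rouch\'e's theorem, $\tilde F$ has no other zero within distance $c\ep$ of $0$, and $\tilde G$ has a zero $\zeta=O(\ep^3)$ with $\tilde G'(\zeta)=(1+O(\ep^2))\tilde F'(0)$. We obtain an injection from $F^{-1}(w)$ to $G^{-1}(w)$, which is a bijection since the degrees agree. So the two integrands differ by $O(\ep^2)$ at $w$. By \eqref{eq sard} the remaining points $w$ have area at most $M^2\ep^2$. By (1) and the Cauchy--Schwarz inequality they contribute at most $CnM\ep$.

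(3) By \eqref{eq koebe}, the gradient of $\log\cL_{0,n}\one$ is at most $2K/\dist(\cdot,V_n)$. Integrating along the geodesic rays from $w$, all but finitely many of which avoid $V_n$, we bound the left side of (3) by
$$C\int\frac{dm(x)}{\dist(x,w)\dist(x,V_n)} .$$
Splitting according to whether $\dist(x,V_n)<r/\sqrt n$ shows that $\int_{D(w,r)}\dist(x,V_n)^{-1}dm\le Cr\sqrt n$. Thus every dyadic annulus around $w$ contributes $O(\sqrt n)$, and the disk of radius $\dist(w,V_n)/2$ contributes $O(1)$.

(4) If $f_{n+1}(z)=w$, then $\dist(z,V_n)\ge\dist(w,V_{n+1})/A$. So (3) gives
$$\big|\log\cL_{0,n+1}\one(w)-\phi_n-\log\cL_{n,n+1}\one(w)\big|\le C\sqrt n\,\log\frac{10A}{\dist(w,V_{n+1})} .$$
Integrate, using \eqref{eq area} and (1).
\end{proof}

The ratio $g_n=\cL_{0,n}\one/\cL_{1,n}\one$ measures the influence of the first map. We show that it is almost independent of $n$ and of the point.

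\begin{prop}\label{prop memory}
There is $c>0$ such that for all large $n$, on the event $\cE_n$,
\begin{align}
|F_n'(z)|&\ge e^{cn}\dist(F_n(z),V_n)&&\text{if }F_n(z)\in X_n^*,\label{eq growth}\\
|\log g_n(w)-\log g_{n+1}(w')|&\le e^{-cn}&&\text{if }w\in X_n^*,\ w'\in X_{n+1}^*.\label{eq memory}
\end{align}
\end{prop}

\begin{proof}
If $F_n(z)\in X_n^*$, then $F_{p_i}(z)\in X_{p_i}(\delta)$ for all $i$. By \eqref{eq expansion} and Lemma \ref{lem geometry}, $|F_n'(z)|\rho_n(F_n(z))\ge\lambda^l\rho_0(z)$. Together with \eqref{eq density} this gives \eqref{eq growth}.

Let $p$ be one of the times $p_i$, let $w,w'\in X_p(\delta)$ and let $j<p$. Lifting a shortest hyperbolic geodesic from $w$ to $w'$ pairs the points $z\in f_{j,p}^{-1}(w)$ with the points $z'\in f_{j,p}^{-1}(w')$. By Lemma \ref{lem geometry}, \eqref{eq expansion}, \eqref{eq koebe} and \eqref{eq density}, there is a constant $K_1$ such that
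\begin{equation}\label{eq pairing}
\dist_j(z,z')\le\lambda^{-1}\dist_p(w,w'),\qquad\Big|\log\frac{|f_{j,p}'(z)|}{|f_{j,p}'(z')|}\Big|\le K_1\dist_p(w,w').
\end{equation}
Let $\cC_i(a)$ be the cone of positive functions on $X_{p_i}(\delta)$ whose logarithm is $a$-Lipschitz for $\dist_{p_i}$. Choose $a$ so large that $a'=a/\lambda+2K_1<a$. By \eqref{eq back1} and \eqref{eq pairing},
$$\cL_{p_i,p_{i+1}}\,\cC_i(a)\subset\cC_{i+1}(a'),\qquad \cL_{0,p_1}\one,\ \cL_{1,p_1}\one\in\cC_1(a').$$
We use three standard facts on the Hilbert metric of these cones \cite{Bir57,Liv95}. The diameter of $\cC_i(a')$ in $\cC_i(a)$ is at most $\Theta=2\log\frac{a+a'}{a-a'}+2a'L$. A linear map between cones whose image has diameter at most $\Theta$ contracts the Hilbert metric by $\tanh(\Theta/4)$. The Hilbert distance of two functions dominates the oscillation of the logarithm of their ratio. Consequently the oscillation of $\log g_{p_l}$ on $X_{p_l}(\delta)$ is at most $\Theta\tanh(\Theta/4)^{l-1}$. Finally,
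$$g_n=\cL_{p_l,n}\big(g_{p_l}\,\cL_{1,p_l}\one\big)\big/\cL_{p_l,n}\big(\cL_{1,p_l}\one\big),$$
and similarly for $n+1$. By \eqref{eq back2}, both $g_n(w)$ and $g_{n+1}(w')$ are weighted averages of values of $g_{p_l}$ on $X_{p_l}(\delta)$. This proves \eqref{eq memory}.
\end{proof}

\subsection{Pressure}
Put $\gamma_0=0$ and, for $n\ge1$,
$$\gamma_n(t,\omega)=\phi_n(t,\omega)-\phi_{n-1}(t,\sigma\omega)=\int\log g_n\,dm .$$

\begin{prop}\label{prop pressure}
We have
\begin{equation}\label{eq cauchy}
\E|\gamma_{n+1}-\gamma_n|\le Ce^{-cn}.
\end{equation}
The pressure $P_\mu(t)=\lim\frac1n\E\,\phi_n(t,\cdot)$ exists and equals $\lim\E\gamma_n$, and $\phi_n/n\to P_\mu(t)$ almost surely. Moreover $P_\mu(0)=\log d$, $P_\mu(2)\le0$, and for $t<t'$,
\begin{equation}\label{eq slope}
-(t'-t)\log A\le P_\mu(t')-P_\mu(t)\le-c(t'-t).
\end{equation}
\end{prop}

\begin{proof}
The set of pairs $(\omega,w)$ with $\omega\notin\cE_n$ or $w\notin X_n^*\cap X_{n+1}^*$ has exponentially small measure, by Proposition \ref{prop times} and \eqref{eq area}. On this set we use Lemma \ref{lem finite}(1) and the Cauchy--Schwarz inequality, and elsewhere we use \eqref{eq memory}. This gives \eqref{eq cauchy}.

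Hence $\gamma_n$ converges almost surely to some $\gamma$, and $\sup_n|\gamma_n|$ is integrable. Under these two conditions Maker's ergodic theorem \cite{Mak40} states that $\frac1n\sum_{j<n}\gamma_{n-j}\circ\sigma^j\to\E\gamma$, almost surely and in $L^1$. The sum equals $\phi_n$.

The value at $0$ is clear. For $t=2$ we have $\int\cL_{0,n}\one\,dm=1$, so $\phi_n\le0$ by Jensen's inequality. Finally, $-\partial_t\log\cL_{0,n}\one(w)$ is a weighted average of the numbers $\log|F_n'(z)|$ with $F_n(z)=w$. It is at most $n\log A$. Outside the exceptional set above it is at least $cn+\log\dist(w,V_n)$, by \eqref{eq growth}. Integrating, with \eqref{eq area} and Lemma \ref{lem finite}(1), we get \eqref{eq slope}.
\end{proof}

\subsection{Dimensions}
By Proposition \ref{prop pressure}, $P_\mu$ has a unique zero $h(\mu)\in(0,2]$.

\begin{thm}\label{thm bowen}
If $\mu$ is mostly contracting, then $h(\mu)<2$ and almost surely
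$$\HD(\J_\omega)=\PD(\J_\omega)=\BD(\J_\omega)=h(\mu).$$
\end{thm}

\begin{proof}
Let $q=3/\alpha_0$. Since $V_n$ and $\J_n$ are independent, Lemma \ref{lem avoid} gives $\PP(\dist(V_n,\J_n)<n^{-q})\le Cn^{-2}$. By the Borel--Cantelli lemma and \eqref{eq growth}, for almost every $\omega$ there is $n_1$ such that
$$\dist(V_n,\J_n)\ge n^{-q}\quad\text{and}\quad|F_n'|\ge e^{cn}n^{-q}\text{ on }\J_0\qquad\text{for }n\ge n_1 .$$
By Lemma \ref{lem finite}(3) and Proposition \ref{prop pressure} we may also assume that, for every rational $t\in[0,2]$,
\begin{equation}\label{eq uniform}
\cL_{0,n}\one=e^{nP_\mu(t)+o(n)}\quad\text{uniformly on }\J_n .
\end{equation}
Fix such an $\omega$. Constants may now depend on $\omega$ and $t$.

Let $r_n=c_0n^{-q}$, where $c_0\le1$ is so small that, by \eqref{eq koebe}, the derivative of each inverse branch of $F_n$ varies by a factor at most $2$ on $D(w,r_n)$ for $w\in\J_n$, $n\ge n_1$. For $z\in\J_0$ and small $r$, let $n=n(z,r)\ge n_1$ be the largest integer with $2r|F_n'(z)|\le r_n$. Then $D(z,r)$ lies in the image of $D(F_n(z),r_n)$ under an inverse branch. By maximality, $2Ar|F_n'(z)|>r_{n+1}$. So $F_n$ is injective on $D(z,r)$, and
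\begin{equation}\label{eq scale}
\frac{r_{n+1}}{4Ar}\le|F_n'|\le\frac1r\qquad\text{on }D(z,r).
\end{equation}

Let $t<h(\mu)$ be rational. Choose $w_k\in\J_k$ and define probability measures on $\J_0$ by $\nu_k(E)=\cL_{0,k}\one_E(w_k)/\cL_{0,k}\one(w_k)$. For $k\ge n=n(z,r)$ we have $\cL_{0,k}=\cL_{n,k}\cL_{0,n}$. Hence, by \eqref{eq uniform} and \eqref{eq scale},
$$\nu_k(D(z,r))\le\frac{\sup_{\J_n}\cL_{0,n}\one_{D(z,r)}}{\inf_{\J_n}\cL_{0,n}\one}\le\Big(\frac{4Ar}{r_{n+1}}\Big)^te^{-nP_\mu(t)+o(n)}\le Cr^t .$$
A weak limit of the $\nu_k$ satisfies the same bound, so $\HD(\J_0)\ge t$. Thus $\HD(\J_0)\ge h(\mu)$, and $h(\mu)<2$ by Lemma \ref{lem avoid}.

Now let $t\in(h(\mu),2]$ be rational. Choose an $r_{n+1}/(5A)$-dense subset $Z_n$ of $\J_n$ with $O(n^{2q})$ points. By \eqref{eq scale}, $F_n(D(z,r))\supset D(F_n(z),r_{n+1}/(4A))$ for $n=n(z,r)$. So $D(z,r)$ contains a point $y\in F_n^{-1}(Z_n)$, and $|F_n'(y)|^{-t}\ge r^t$. The number of disjoint disks of radius $r$ centered on $\J_0$ is therefore at most
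$$r^{-t}\sum_{n\ge n_1}\sum_{w\in Z_n}\cL_{0,n}\one(w).$$
The series converges by \eqref{eq uniform}. Hence the upper box dimension is at most $h(\mu)$. The packing and lower box dimensions lie between the Hausdorff and upper box dimensions.
\end{proof}

\section{Regularity of pressure and dimensions}\label{sec regularity}

Put $b_n(t,\mu)=\E(\gamma_{n+1}-\gamma_n)$. By Proposition \ref{prop pressure},
\begin{equation}\label{eq series}
P_\mu(t)=\sum_{n\ge0}b_n(t,\mu),\qquad|b_n|\le Ce^{-cn}\quad\text{on }[0,2]\times\U .
\end{equation}
The term $b_n$ is the integral of a continuous function against $\mu^{\otimes(n+1)}$. It is thus a polynomial on the space of signed measures on $\K$, and we write $D^lb_n$ for its $l$-th derivative in that variable. Let $\U'$ be the ball concentric with $\U$ of half the radius.

\begin{lem}\label{lem derivatives}
Let $j,l\ge0$, $\mu\in\U'$, and let $\eta_1,\dots,\eta_l$ be signed measures on $\K$ of total mass zero. With $c$ as in \eqref{eq series} and $\|\cdot\|$ the total variation norm,
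$$\big|\partial_t^jD^lb_n(t,\mu)(\eta_1,\dots,\eta_l)\big|\le C_{j,l}\,e^{-cn/2}\,\|\eta_1\|\cdots\|\eta_l\| .$$
\end{lem}

\begin{proof}
Each $\eta_i$ has the form $\frac12\|\eta_i\|\big((\nu-\mu)-(\nu'-\mu)\big)$ with laws $\nu,\nu'$. By multilinearity it suffices to bound the left side by $C_{j,l}e^{-cn/2}$ when $\eta_i=\nu_i-\mu$. For some $\ep>0$ depending only on $l$ and $\U$, the measure $\mu+\sum s_i\eta_i$ is a law in $\U$ for all $s\in[0,\ep]^l$. Consider $u(t,s)=b_n(t,\mu+\sum s_i\eta_i)$ on the box $[0,2]\times[0,\ep]^l$. By \eqref{eq series}, $\|u\|_{C^0}\le Ce^{-cn}$. A derivative in $s_i$ acts on one of the $n+1$ factors of the product measure, so Lemma \ref{lem finite}(1) gives $\|u\|_{C^p}\le C_p(n+1)^{p+1}$ for every $p$. If $k=j+l\ge1$, the Landau--Kolmogorov inequality on this box,
$$\|u\|_{C^k}\le C\|u\|_{C^0}^{2/3}\,\|u\|_{C^{3k}}^{1/3},$$
gives the claim.
\end{proof}

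Let $(\mu_y)$ be a $C^k$ family, $k\ge1$. By the Banach--Steinhaus theorem, its partial derivatives of orders $1$ to $k$ are signed measures of mass zero, weakly continuous in $y$ and locally bounded in total variation. In particular, $y\mapsto\mu_y$ is locally Lipschitz in total variation. The product of measures is jointly weakly continuous on bounded sets, by the Stone--Weierstrass theorem. So $(\mu_y^{\otimes n})$ is again a $C^k$ family, and its derivatives are given by the Leibniz rule. This also shows that the grouping of Remark \ref{rem grouping} preserves $C^k$ families.

\begin{proof}[Proof of Theorem \ref{thm regularity}]
The first assertion follows from Lemma \ref{lem contraction} and Theorem \ref{thm bowen}. The other two are local, and we work in $\U'$.

(1) Couple $\mu$ and $\mu'$ optimally and independently in each coordinate. Lemma \ref{lem finite}(2), Jensen's inequality and \eqref{eq cauchy} give, for every $n$,
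$$|P_\mu(t)-P_{\mu'}(t)|\le C^nW_1(\mu,\mu')^{1/4}+Ce^{-cn}.$$
Taking for $n$ a small multiple of $\log(1/W_1(\mu,\mu'))$ shows that $P_\mu(t)$ is H\"older continuous in $\mu$, uniformly in $t$. By \eqref{eq slope}, so is its zero.

(2) By the chain rule, a partial derivative of order at most $k$ of $(t,y)\mapsto b_n(t,\mu_y)$ is a sum of terms $\partial_t^jD^lb_n(t,\mu_y)(\eta_1,\dots,\eta_l)$, where the $\eta_i$ are partial derivatives of $\mu_y$. These terms are continuous, and their number does not depend on $n$. By Lemma \ref{lem derivatives}, the series \eqref{eq series} and its derivatives converge locally uniformly. So $(t,y)\mapsto P_{\mu_y}(t)$ is $C^k$. Since $\partial_tP\le-c$ and $0<h<2$, the implicit function theorem applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor quadratic}]
These laws are mostly contracting by Proposition \ref{prop poly}. For a smooth density they locally form a $C^\infty$ family. In the uniform case they locally form a $C^1$ family, because the integral of a continuous function over a disk is a $C^1$ function of the center and the radius.
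\end{proof}

\section{Irregularity of dimensions: the gap}

We now drop the convention of Remark \ref{rem grouping}. Fix $\K$ and $B$. Until Example \ref{example}, all laws are carried by $\K$ and have density at most $B$.

The bound in Lemma \ref{lem avoid} comes from averaging the area over $\omega$, and it gives nothing uniform when the exponent approaches zero. We shall instead divide by a power of the derivative along one fixed orbit before averaging.

\subsection{The motion of two points}
Let $[x,z]=\sin(\dist(x,z)/2)\le1$ be the chordal distance, and let
$$\Gamma_f(x,z)=\frac{[f(x),f(z)]}{[x,z]},\qquad\Gamma_f(x,x)=|f'(x)| .$$

\begin{lem}\label{lem noise}
The functions $\Gamma_f$, $f\in\K$, are uniformly bounded and uniformly Lipschitz on $\cbar\times\cbar$. There is $C=C(\K,B)$ such that, for all $x,z\in\cbar$ and $\ep>0$,
\begin{enumerate}
\item $\mu\{f:\Gamma_f(x,z)<\ep\}\le C\ep$;
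\item the distribution of $f(x)$ is at most $Cm$;
\item $\mu\{f:|\log|f'(x)|-\varphi(f(x))|\le\ep\}\le C\ep$ for every Borel function $\varphi$.
\end{enumerate}
\end{lem}

\begin{proof}
Lift $x,z$ to unit vectors $X,Z\in\C^2$, and $f$ to a pair $\Phi\in\C^{2d+2}$ of homogeneous polynomials. Then
$$\Gamma_f(x,z)=\frac{|\beta_{X,Z}(\Phi)|}{\|\Phi(X)\|\,\|\Phi(Z)\|},\qquad\beta_{X,Z}(\Phi)=\frac{\det(\Phi(X),\Phi(Z))}{\det(X,Z)},$$
and $\beta$ is a polynomial in $(X,Z,\Phi)$. This proves the first sentence. The quadratic form $\beta_{X,Z}$ is never the zero form, so by compactness $|\beta_{X,Z}(e)|\ge c$ for some unit vector $e$. On every complex line parallel to $e$, the set $\{|\beta_{X,Z}|<\ep\}$ lies in two disks of radius $\sqrt{\ep/c}$. The Fubini--Study volume is proportional to the image of the Lebesgue measure of the unit ball, and on this ball $\Gamma_f(x,z)\ge c|\beta_{X,Z}(\Phi)|$. So Fubini's theorem gives (1).

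The map sending $f$ to its $1$-jet at $x$ is a submersion. Indeed, after rotations $x=0$ and $f(\zeta)=(a_0+a_1\zeta+\cdots)/(1+b_1\zeta+\cdots)$, and the jet is $(a_0,a_1-a_0b_1)$. By compactness, the distribution of the jet has a uniformly bounded density, and it is carried by $\{|f'(x)|\le A\}$. This gives (2) and (3).
\end{proof}

For starting points $x\ne z$ write $x_n=F_n(x)$ and $z_n=F_n(z)$. The pair $(x_n,z_n)$ is a Markov chain, and
\begin{equation}\label{eq cocycles}
Y_n=\log\frac{|F_n'(x)|\,[x,z]}{[x_n,z_n]},\qquad Z_n=\log\frac{|F_n'(z)|}{|F_n'(x)|}
\end{equation}
are almost surely finite additive functionals of it. Let $H_n=\sum_{k=1}^n(|Y_k-Y_{k-1}|+|Z_k-Z_{k-1}|)$. We claim that
\begin{equation}\label{eq moments}
\E H_n\le C_n[x,z]^{1/2},\qquad\E\,e^{H_n/8}\le C_n,
\end{equation}
where $C_n$ depends only on $n$, $\K$ and $B$. Both $Y_1$ and $Z_1$ are differences of values of $\log\Gamma_{f_1}$, and $\E\,\Gamma_{f_1}^{-1/2}\le C$ at every pair of points by Lemma \ref{lem noise}(1). For $n=1$ the second bound follows from H\"older's inequality. The first follows from the Lipschitz property and from $|\log a-\log a'|\le2(|a-a'|/\min(a,a'))^{1/2}$. The Markov property and $[x_k,z_k]\le C^k[x,z]$ give the general case.

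\subsection{Laws that are not mostly contracting}

\begin{prop}\label{prop chaotic}
Let $\mu$ be noisy and not mostly contracting.
\begin{enumerate}
\item There are $\chi\ge0$ and a bounded Borel function $v$ such that, for every $x$,
$$M_n=\log|F_n'(x)|-n\chi+v(x_n)-v(x)$$
is a martingale.
\item There is $c>0$ such that $\PP(M_n\ge c\sqrt n)\ge c$ for all $x$ and $n$.
\item $\J_\omega=\cbar$ almost surely.
\item For every $\ep>0$ there is $T$ such that $\PP\big(\min_{1\le n\le T}[x_n,z_n]<\ep\big)\ge\frac12$ for all $x,z$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\nu$ be an ergodic stationary measure with $\chi=\chi(\nu)\ge0$. Choose a map $g$ near which the density of $\mu$ is bounded below. Since $f\mapsto f(x)$ is a submersion, there are $c,r>0$ such that for every $x$ the distribution of $f(x)$ dominates $cm$ on $D(g(x),r)$. Hence $\supp\nu$ contains a neighborhood of $g(\supp\nu)$, and Lemma \ref{lem trap} forces $\supp\nu=\cbar$. It follows that $\inf_w\nu(g^{-1}(D(w,r)))>0$, and stationarity gives $\nu\ge c'm$.

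By Lemma \ref{lem noise}(2), the operator $Q\varphi(x)=\E\,\varphi(x_1)$ then has a bounded kernel with respect to $\nu$. So it is compact on $L^2(\nu)$, and it maps $L^2(\nu)$ to everywhere defined bounded functions. By ergodicity its fixed vectors are the constants. By the Fredholm alternative, the range of $I-Q$ consists of all functions of mean zero. The function $\varphi(x)=\E\log|f_1'(x)|-\chi$ has mean zero and is bounded, by Lemma \ref{lem noise}(1). Solve $v_0-Qv_0=\varphi$ in $L^2(\nu)$ and put $v=\varphi+Qv_0$. Then $v$ is bounded and $v-Qv=\varphi$ everywhere, which is (1).

(2) By Lemma \ref{lem noise}(3) and (1), the increments of $M_n$ have conditional variances bounded below and bounded fourth moments. So $\E M_n^2\ge cn$, and $\E M_n^4\le Cn^2$ by Burkholder's inequality. H\"older's inequality gives $\E M_n^+=\frac12\E|M_n|\ge c\sqrt n$, and the Paley--Zygmund inequality gives (2).

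(3) By (2) and Fatou's lemma, $\PP(\sup_nM_n=\infty)\ge c$ for every $x$. By the Markov property the same bound holds conditionally on each $\cB_k$, so this probability is $1$ by L\'evy's zero-one law. Thus $|F_n'(x)|$ is almost surely unbounded, and $x\in\J_\omega$ by Marty's criterion. Apply this to a countable dense set of points $x$.

(4) Suppose that some pair satisfies $[x_n,z_n]\ge\ep$ for all $n\ge1$ almost surely. By continuity this holds for all sequences in $\supp\mu$. Take a holomorphic disk $\zeta\mapsto g_\zeta$ in $\supp\mu$ on which $\zeta\mapsto g_\zeta(x)$ is injective. For all compositions $F$ of maps in $\supp\mu$, the holomorphic maps
$$\zeta\mapsto\big(F(g_\zeta(x)),F(g_\zeta(z))\big)$$
take values in a fixed compact subset of the complement of the diagonal in $\cbar\times\cbar$. This complement embeds holomorphically in $\C^3$ by $(a,a')\mapsto(1,a+a',aa')/(a-a')$. So these maps form a normal family. Hence the maps $F$ form a normal family on the open set $\{g_\zeta(x)\}$, contrary to (3).

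The probability in (4) is therefore positive for each pair and some $T$. It is lower semicontinuous in $(x,z)\in\cbar\times\cbar$ and increasing in $T$. By compactness it is bounded below for some fixed $T$, and the Markov property gives (4).
\end{proof}

\subsection{The gap}

\begin{prop}\label{prop gap}
Let $\mu\in\cN(\K,B)$ not be mostly contracting. There is $s>0$ such that $h(\mu')<2-s$ for every mostly contracting $\mu'\in\cN(\K,B)$ close enough to $\mu$.
\end{prop}

\begin{proof}
We write $\E'$ for the expectation associated with $\mu'$. No constant in this proof depends on $\mu'$. Put $\Delta=[x,z]^{1/4}$ and
$$\tilde Y_n=Y_n+[x_n,z_n]^{1/4}-[x,z]^{1/4}.$$
This is again an additive functional, and $|\tilde Y_n-Y_n|\le1$.

\emph{Step 1: positive drift.} We find $T$ and, for each pair $x\ne z$, a stopping time $1\le\tau\le T$ such that
\begin{equation}\label{eq drift}
\E'\,\tilde Y_\tau\ge\Delta\qquad\text{for all $\mu'$ in a fixed neighborhood of }\mu .
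\end{equation}
By Proposition \ref{prop chaotic}(1) and (2), there is $N$ with $\E|F_N'(x)|^{1/4}\ge5$ for all $x$. Choose $\ep_0>0$ so small that $C_N\ep_0^{1/4}\le1$ in \eqref{eq moments}, and that $\E\,\Gamma_{F_N}(x,z)^{1/4}\ge4$ whenever $[x,z]\le\ep_0$. For $\mu'$ near $\mu$, the last expectation is at least $3$. If $[x,z]\le\ep_0$, take $\tau=N$. Then
$$\E'\,\tilde Y_N\ge-C_N\Delta^2+3\Delta-\Delta\ge\Delta .$$

If $[x,z]>\ep_0$, choose $\ep_1$ with $\frac12\log(1/\ep_1)\ge3+2\|v\|_\infty+\log(1/\ep_0)$. Let $T\ge N$ be given by Proposition \ref{prop chaotic}(4) for $\ep_1$. Let $\tau$ be the smaller of $T$ and the first $n\ge1$ with $[x_n,z_n]<\ep_1$. Optional stopping and $\chi\ge0$ give $\E\log|F_\tau'(x)|\ge-2\|v\|_\infty$. So by \eqref{eq cocycles},
$$\E\,Y_\tau\ge-2\|v\|_\infty+\log\ep_0+\tfrac12\log(1/\ep_1)\ge3 .$$
The variable $Y_\tau$ depends only on $f_1,\dots,f_T$, and by \eqref{eq moments} its second moment is bounded under both laws. The Cauchy--Schwarz inequality gives $|\E'Y_\tau-\E Y_\tau|\le C\|\mu'-\mu\|^{1/2}$. So $\E'\tilde Y_\tau\ge1\ge\Delta$ for $\mu'$ near $\mu$, which proves \eqref{eq drift}.

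\emph{Step 2: a supermartingale.} Put $H=|\tilde Y_\tau|+|Z_\tau|$. Then $H\le H_T+C\Delta$, and by \eqref{eq moments},
$$\E'\big(H_T^2e^{H_T/32}\big)\le(\E'H_T)^{1/2}\big(\E'H_T^3e^{H_T/16}\big)^{1/2}\le C\Delta .$$
Hence $\E'H\le C\Delta$ and $\E'(H^2e^{H/32})\le C\Delta$. For $0<u\le1/32$ put $s=u^2$ and
$$U_n=\exp(-u\tilde Y_n+sZ_n).$$
From $e^y\le1+y+y^2e^{|y|}$ and \eqref{eq drift} we get
$$\E'U_\tau\le1-u\Delta+Cu^2\Delta .$$
Fix $u$ so small that $Cu\le1$. Then $\E'U_\tau\le1$ for all starting pairs and all $\mu'$ near $\mu$.

Apply the stopping rule of Step 1 repeatedly, each time to the current pair. This gives stopping times $0=\tau_0<\tau_1<\cdots$ with gaps at most $T$. By the strong Markov property, $(U_{\tau_i})_i$ is a supermartingale. Given $n$, let $\tau^*$ be the first $\tau_i\ge n$. Then $\E'U_{\tau^*}\le1$ and
$$U_{\tau^*}\ge U_n\exp\big(-1-(H_{n+T}-H_n)\big).$$
By Jensen's inequality and \eqref{eq moments}, the conditional expectation of the last factor given $\cB_n$ is at least $e^{-1-C_T}$. So $\E'U_n\le C$ for all $n$. In view of \eqref{eq cocycles} and $[x,z]\le1$, this yields
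\begin{equation}\label{eq key}
\E'\,\frac{|F_n'(z)|^s\,[x_n,z_n]^u}{|F_n'(x)|^{u+s}}\le C\qquad\text{for all }n\text{ and all }x\ne z .
\end{equation}

\emph{Step 3: the pressure.} Fix $x$, integrate \eqref{eq key} with respect to $dm(z)$, and substitute $w=F_n(z)$. With $t=2-s$ we obtain
$$\E'\int\cL_{0,n}\one(w)\,[x_n,w]^u\,|F_n'(x)|^{-u-s}\,dm(w)\le C .$$
The integral $\int\log[x_n,w]\,dm(w)$ is an absolute constant. So Jensen's inequality gives
$$\E'\phi_n(2-s,\cdot)\le(u+s)\,\E'\log|F_n'(x)|+C .$$
If $\mu'$ is mostly contracting, divide by $n$ and use Lemma \ref{lem contraction}. It follows that $P_{\mu'}(2-s)<0$, that is, $h(\mu')<2-s$.
\end{proof}

\begin{exam}\label{example}
The function $\Lambda(f)=\int\log|f'|\,dm$ is continuous on $\Rat_d$ and invariant under post-composition with rotations. It takes both signs. Indeed, direct integration gives
$$\Lambda(\ep z^d)\le1+\log(\ep d),\qquad\Lambda(z^2)=1+\log2-\pi/2>0 .$$
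For $d\ge3$ consider the quotient $f$ of $\sum_j\binom dj^{1/2}a_jz^j$ and $\sum_j\binom dj^{1/2}b_jz^j$, with independent standard complex Gaussian coefficients. Its distribution is invariant under pre-composition with rotations. So the mean of $\Lambda(f)$ is the mean of
$$\log|f'(0)|=\log\frac{\sqrt d\,|a_1b_0-a_0b_1|}{|a_0|^2+|b_0|^2},$$
which equals $\frac12(\log d-1)>0$.

Choose laws $\mu_0$ and $\mu_1$ with smooth densities, invariant under post-composition with rotations, and compactly supported in $\{\Lambda<0\}$ and $\{\Lambda>0\}$ respectively. Let $\mu_y=(1-y)\mu_0+y\mu_1$ for $y\in[0,1]$. The only stationary measure of $\mu_y$ is $m$. Its exponent $\int\Lambda\,d\mu_y$ is affine in $y$ and vanishes at some $y^*\in(0,1)$. By Proposition \ref{prop chaotic}, the Julia set is almost surely the sphere for $y\ge y^*$. By Theorem \ref{thm regularity} and Proposition \ref{prop gap}, the dimension is $C^\infty$ on $(0,y^*)$ and
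$$\sup_{y<y^*}h(\mu_y)<2 .$$
\end{exam}

\begin{proof}[Proof of Theorem \ref{thm gap}]
Put $h(\mu)=2$ if $\mu$ is noisy and not mostly contracting. The first assertion and (1) follow from Theorem \ref{thm bowen}, Proposition \ref{prop chaotic}(3) and Example \ref{example}.

If (2) failed, there would be mostly contracting laws $\mu_j\to\mu$ in $\cN(\K,B)$ with $h(\mu_j)\to2$. This contradicts Theorem \ref{thm regularity}(1) if $\mu$ is mostly contracting, and Proposition \ref{prop gap} if it is not.

In (3), the function $h(\mu_y)$ is $C^\infty$ on the open set of mostly contracting parameters by Theorem \ref{thm regularity}(2), and it equals $2$ on the complement of this set. So it is $C^\infty$ outside $\Sigma$. The family is continuous in total variation. Hence, by Proposition \ref{prop gap}, every $y\in\Sigma$ is a limit of parameters at which the dimension is less than $2-s$ for a fixed $s>0$, whereas $h(\mu_y)=2$.
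\end{proof}

\end{document}
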